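# A uniform derivation of the Hawking effect in canonical formulation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Derivations of the Hawking effect usually select one observable and follow its expectation value to late times. This leaves open how well Hawking's state describes the late radiation as a whole. Here we start from the Hamiltonian ground state of a massless scalar field on a static star, which then collapses to a Schwarzschild black hole in 3+1 dimensions. We prove that this state converges to the Unruh state in norm, that is, uniformly over all bounded exterior observables later than a time $\tau$. All angular momenta and all backscattering are included. The distance is $o(\tau^{-2})$ for the ground state and $O(\tau^{-2})$ for its local Gaussian excitations. The rate $\tau^{-2}$ is attained precisely when the mean field has a non-zero leading Price tail. Norm convergence also holds for every density matrix in the initial Fock space.

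## I. INTRODUCTION

The Hawking effect [1] predicts more than a spectrum. According to it, the radiation of a black hole is eventually described by a definite mixed state, which depends on the final geometry alone [2, 3]. In the bulk of the spacetime this state is known as the Unruh state [4]. It is natural to ask in what sense, and how fast, Hamiltonian evolution through the collapse produces it.

Barman, Hossain and Singha [5] obtained the Planck spectrum in canonical formulation by means of near-null coordinates (see also [6, 7]). Their derivation drops the curvature potential, uses geometric optics, and computes the mean occupation of each mode. Derivations which keep the potential were given by Fredenhagen and Haag [8], Bachelot [9] and Häfner [10]. Rates of convergence were proved by Drouot [11] for massive fields on Schwarzschild–de Sitter spacetime, and by Alford [12] for particle numbers in spherical collapse. Dappiaggi, Moretti and Pinamonti [13] constructed the Unruh state rigorously and showed that suitable smooth perturbations of it relax weakly. Recently Gralla, Mizuno and Salamat [14] argued that all $n$-point functions approach those of the Unruh state. Power-law relaxation of the luminosity and of other expectation values has been studied in [15].

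In all these works the observable is fixed first and then moved to late times. Such a limit does not exclude an experiment which collects arbitrarily many quanta, over an unlimited time, and still tells the true state from Hawking's. Nor is this excluded by the local quasi-equivalence of Hadamard states [16], since the region involved is unbounded.

In this article we exclude it. Let $d_\tau$ be the norm distance between the true state and the Unruh state on *all* exterior observables with retarded and advanced times later than $\tau$. For the ground state and its local Gaussian excitations we show that

$$3\sqrt{\frac{\pi}{2}}\,|p|\le\liminf_{\tau\to\infty}\tau^2d_\tau\le\limsup_{\tau\to\infty}\tau^2d_\tau\le\frac{3\pi}{2}\,|p| . \tag{1}$$

Here $p\,u^{-2}$ is the classical tail of the mean field at null infinity, so $p=0$ for the ground state. No symmetry is assumed inside the star. To our knowledge, norm convergence has not been established before, even without a rate.

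In Section II we describe the spacetime and state the published results that we use. In Section III we first bound $d_\tau$ by the trace norm of a difference of covariances. We then estimate that difference on a slice which crosses the horizon, treating its near and far parts separately. Finally we obtain Eq. (1), extend the convergence to arbitrary density matrices, and recover the spectrum from the Hamiltonian of a mode.

## II. HAWKING RADIATION

### A. Schwarzschild spacetime and the collapsing star

With $c=\hbar=1$, the exterior Schwarzschild metric is

$$ds^2=\Omega\,(-dt^2+dx^2)+r^2d\vartheta^2,\qquad \Omega=1-r_s/r, \tag{2}$$

where $x$ is the tortoise coordinate and $d\vartheta^2$ is the metric of the unit sphere. We put $u=t-x$, $v=t+x$ and $\kappa=1/(2r_s)$. The union of the exterior, the future horizon and the black hole interior is denoted by $\mathcal S$.

The collapse is described by a smooth, globally hyperbolic spacetime $\mathcal M$ with two properties.

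1. It has a Cauchy surface $\Sigma_0=\{t=0\}\simeq\mathbb R^3$ near which the metric is static. There the metric equals (2) for $r\ge R$, where $R>r_s$.
2. It shares with $\mathcal S$ a causally convex open region $\mathcal O$. This region has a spherically symmetric spacelike Cauchy surface $\Sigma$, which starts inside the horizon and coincides with $\Sigma_0$ for large $r$. The whole exterior to the future of $\Sigma$ lies in $\mathcal O$.

Thus the star is initially static, and $\Sigma$ crosses the horizon after the matter has done so.

### B. Massless scalar field

The field obeys $\Box\Phi=0$. On a Cauchy surface with unit normal $n$ the symplectic form is $\sigma(\xi,\eta)=\int(\xi\,\nabla_n\eta-\eta\,\nabla_n\xi)$. Each real smooth solution $\eta$ with compactly supported Cauchy data defines an observable $\Phi(\eta)=\sigma(\Phi,\eta)$. For a test function $h$, we write $Eh$ for the solution with $\Phi(Eh)=\int\Phi h$.

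A Gaussian state with mean field $\xi$ and covariance $\mu$ is given by

$$\rho\big(e^{i\Phi(\eta)}\big)=e^{i\sigma(\xi,\eta)-\mu(\eta)/2},\qquad \mu(\eta)\equiv\mu(\eta,\eta). \tag{3}$$

There is a real-linear map $K$ into a one-particle Hilbert space with $\langle K\eta,K\eta'\rangle=\mu(\eta,\eta')+\frac i2\sigma(\eta,\eta')$. For $\xi=0$ the state is the vacuum of the corresponding Fock space [17].

We call the state Hadamard if $\xi$ is smooth and this two-point function is Hadamard. We shall use the following facts.

- Ground states of static spacetimes are Hadamard [18], and the property is preserved by the evolution [19].
- Two Hadamard covariances differ by a smooth kernel [20].
- For any one-particle vector $\Psi$, the distribution $h\mapsto\langle\Psi,KEh\rangle$ has its wave front set in one half of the light cone. This half is the same for all Hadamard states [21].

### C. Radiation fields

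For a solution $\xi$, let $F_\xi(s)\in L^2(S^2)\oplus L^2(S^2)$ consist of the values of $r\xi$ on $\mathscr I^+$ at $u=s$ and on the future horizon at $v=s$. If $\xi$ has smooth, compactly supported data on $\Sigma$, Price's law states that

$$\partial_s^n\big[F_\xi(s)-(p\,s^{-2},0)\big]=O(s^{-5/2-n}),\qquad n=0,1,2, \tag{4}$$

with $p$ independent of the angles. This follows from Theorem 1.2 of Hintz [22] and its version for compactly supported sources; see also [23]. For data in a fixed compact set, $p$ and the implied constants are bounded by a fixed Sobolev norm of the data, which we denote by $|\xi|_\sharp$. For data at $t=0$ in the exterior, $p$ is a non-zero multiple of $\int\partial_t\xi\,r^2dx\,d^2\vartheta$.

Let $\eta=Eh$, with $h$ supported in the exterior to the future of $\Sigma$. Conservation of the symplectic flux [13, 24] gives

$$\sigma(\xi,\eta)=-2\int\langle F_\xi'(s),F_\eta(s)\rangle\,ds . \tag{5}$$

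### D. Boulware and Unruh states

In the exterior the field equation is $\partial_t^2\Phi+A_B\Phi=0$. The operator $A_B$ is self-adjoint for the measure $r^2dx\,d^2\vartheta$, and

$$\langle\phi,A_B\phi\rangle=\int\big[r^2(\partial_x\phi)^2+\Omega|\nabla_\vartheta\phi|^2\big]dx\,d^2\vartheta .$$

Hardy's inequality $\int\phi^2dr\le4\int(r-r_s)^2(\partial_r\phi)^2dr$ implies that

$$\|A_B^{-1/2}g\|\le C\|rg\|\qquad\text{for } g \text{ supported in } r\ge R. \tag{6}$$

Write $\eta_0=\eta|_{t=0}$ and $\eta_1=\partial_t\eta|_{t=0}$. The ground state of $A_B$ is the Boulware state. Its covariance is [24]

$$\mu_B(\eta)=\tfrac12\|A_B^{1/4}\eta_0\|^2+\tfrac12\|A_B^{-1/4}\eta_1\|^2=\|F_\eta\|_{1/2}^2, \tag{7}$$

where $\|F\|_{1/2}^2=\frac1{2\pi}\int|\omega|\,\|\hat F(\omega)\|^2d\omega$ and $\hat F(\omega)=\int Fe^{i\omega s}ds$.

Let $Y_L$, with $L=(\ell,m)$, be real spherical harmonics. Let $\zeta_{\omega L}=r^{-1}e^{-i\omega t}U_{\omega\ell}(x)Y_L$ be the mode which leaves the past horizon with unit amplitude and behaves as $U_{\omega\ell}\sim T_\ell(\omega)e^{i\omega x}$ at infinity. The greybody factor is $\Gamma_\ell=|T_\ell|^2$, and $\Gamma_0=O(\omega^2)$ as $\omega\to0$ [25].

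The Unruh state $\rho_U$ is a Gaussian Hadamard state on $\mathcal S$ with zero mean [13]. In the exterior its covariance is $\mu_U=\mu_B+\nu$, where [4, 24]

$$\nu(\eta)=\sum_L\int_0^\infty\frac{n(\omega)\,d\omega}{2\pi\omega}\,|\sigma(\zeta_{\omega L},\eta)|^2,\qquad n(\omega)=\frac1{e^{2\pi\omega/\kappa}-1}. \tag{8}$$

Equivalently, $\mu_U(\eta)=\|(1+2nP)^{1/2}K_B\eta\|^2$, where $P$ projects onto these modes.

## III. CANONICAL FORMULATION

Below, $C$ and $c$ denote positive constants. They may depend on the star and on the state, but not on $\tau$, on frequencies or on angular momenta.

### A. Field Hamiltonian and initial states

With lapse $N$ and spatial metric $q_{ab}$, the Hamiltonian on $\Sigma_0$ is

$$H=\frac12\int d^3x\,N\Big[\frac{\Pi^2}{\sqrt q}+\sqrt q\,q^{ab}\partial_a\Phi\,\partial_b\Phi\Big]=\frac12\|\partial_t\Phi\|^2+\frac12\langle\Phi,A_*\Phi\rangle . \tag{9}$$

The inner product has the measure $N^{-1}\sqrt q\,d^3x$. For $r\ge R$, this measure and the operator $A_*$ agree with those of Section II D. The ground state $\rho_0$ has the covariance $\mu_0$ given by the first expression in (7), with $A_*$ in place of $A_B$. Hamilton's equations carry the Cauchy data from $\Sigma_0$ to $\Sigma$, and the result does not depend on the foliation used in between.

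We call a Gaussian Hadamard state $\rho$ *admissible* if it agrees with $\rho_0$ on the Cauchy data outside some ball of $\Sigma_0$. Examples are $\rho_0$ itself and the states obtained from it by smooth sources or potentials of compact support. Until Section III K we fix such a state, with mean field $\xi$ and covariance $\mu$. Cutting off the data of $\xi$ on $\Sigma$ inside the horizon does not affect the exterior, so (4) defines its tail coefficient $p$.

### B. Late observables

Let $\mathcal L_\tau$ be the space of solutions $Eh$ with $h$ supported in the exterior region $\{u>\tau,\ v>\tau\}$. Let $\mathfrak A_\tau$ be the C\*-algebra generated by the $e^{i\Phi(\eta)}$ with $\eta\in\mathcal L_\tau$. For large $\tau$ the region lies in $\mathcal O$, so both $\rho$ and $\rho_U$ are states on $\mathfrak A_\tau$. We define

$$d_\tau(\rho,\rho')=\sup\big\{|\rho(B)-\rho'(B)|:\ B\in\mathfrak A_\tau,\ \|B\|\le1\big\}. \tag{10}$$

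By Kaplansky's density theorem, the supremum is unchanged if weak limits of such $B$ are included. Hence the outcome distributions of any late measurement differ by at most $d_\tau/2$ in total variation.

### C. Relation between distance and covariance

Put $\delta=\mu-\mu_U$ and $\bar\mu=\mu+\mu_U$. The form $\delta$ defines a bounded operator on the completion of $\mathcal L_\tau$ with respect to $\bar\mu$. Let $[\delta]_\tau$ be its trace norm. We claim that two Gaussian states $\rho_1,\rho_2$ with equal means and with covariances $\mu,\mu_U$ satisfy

$$d_\tau(\rho_1,\rho_2)\le3[\delta]_\tau\qquad\text{whenever }[\delta]_\tau\le\tfrac13 . \tag{11}$$

Related results are the quasi-equivalence criterion of [26] and the finite-mode bounds of [27]. We give a direct proof.

A common displacement is an automorphism, so we may set the means to zero. First consider adding to a covariance a positive form $\gamma=\sum_na_n(\eta)^2$, whose trace relative to that covariance is $T=\sum_n\|a_n\|^2$. Write $a_n(\eta)=2\,\mathrm{Re}\langle\alpha_n,K\eta\rangle$ with $\|\alpha_n\|=\|a_n\|/2$. By (3), the new state is the average of the coherent states $|\alpha\rangle$ with $\alpha=\sum_ng_n\alpha_n$, where the $g_n$ are independent standard normal variables.

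The law of $\alpha$ is symmetric, so we may first average over $\pm\alpha$. This gives $|e\rangle\langle e|+|o\rangle\langle o|$, where $e$ and $o$ are the parts of $|\alpha\rangle$ with even and odd particle number. With $y=\|\alpha\|^2$ one has

$$\|o\|^2=e^{-y}\sinh y\le y,\qquad \big\|e-|0\rangle\big\|^2=(1-e^{-y/2})^2+\tfrac12(1-e^{-y})^2\le y^2 .$$

The averaged state is therefore within $3y$ of the vacuum in trace norm. The mean of $y$ is $T/4$, so adding $\gamma$ moves the state by at most $T$.

Now split $\delta=\delta_+-\delta_-$ into its positive and negative parts. Then $\mu+\delta_-=\mu_U+\delta_+$, so both states can be moved to the same state. Since $[\delta]_\tau\le\frac13$,

$$\mu\ge\bar\mu/3,\qquad\mu_U\ge\bar\mu/3\qquad\text{on }\mathcal L_\tau. \tag{12}$$

The two traces involved thus add up to at most $3[\delta]_\tau$, which proves (11).

### D. Late-time norm of a classical solution

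For a linear functional $a$ we define

$$\|a\|_\tau=\sup\{|a(\eta)|:\ \eta\in\mathcal L_\tau,\ \mu_B(\eta)\le1\}.$$

Since $\mu_B\le\mu_U\le\bar\mu$, a term $a(\eta)b(\eta)$ contributes at most $\|a\|_\tau\|b\|_\tau$ to $[\delta]_\tau$.

For $\eta\in\mathcal L_\tau$, the radiation field $F=F_\eta$ vanishes for $s\le\tau$. Therefore

$$\|F\|_{1/2}^2=\frac1{2\pi}\iint\frac{\|F(s)-F(s')\|^2}{(s-s')^2}\,ds\,ds'\ge\frac1\pi\int_\tau^\infty\frac{\|F(s)\|^2}{s-\tau}\,ds . \tag{13}$$

Let $\xi'$ be any solution with smooth data in a fixed compact subset of $\Sigma$. Equations (5), (7) and (13) give

$$\|\sigma(\xi',\cdot)\|_\tau^2\le4\pi\int_\tau^\infty(s-\tau)\,\|\partial_sF_{\xi'}\|^2ds . \tag{14}$$

Price's law (4) then implies

$$\|\sigma(\partial_t^n\xi',\cdot)\|_\tau\le C\,|\xi'|_\sharp\,\tau^{-2-n},\qquad n=0,1. \tag{15}$$

We also need a qualitative statement. Suppose that $\eta_j\in\mathcal L_{\tau_j}$, where $\tau_j\to\infty$, and that $\mu_B(\eta_j)$ is bounded. By (13), the pairing of $F_{\eta_j}$ with any Schwartz function tends to zero. Functions whose Fourier transform is smooth and compactly supported away from $\omega=0$ are dense, so $\eta_j\to0$ weakly with respect to $\mu_B$. In particular,

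$$\|a\|_\tau\to0\quad\text{for every functional }a\text{ bounded with respect to }\mu_B. \tag{16}$$

If $\mu_U(\eta_j)$ is bounded as well, then $\eta_j\to0$ *weakly with respect to* $\mu_U$. To see this, pair $(1+2nP)^{1/2}K_B\eta_j$ with the dense domain of $(1+2nP)^{1/2}$.

### E. Splitting of the Cauchy data

Following the idea of [8], we compare the two states on $\Sigma$. Choose $R<R_1<R_2$ so large that, for $r\ge R_1$, the surface $\Sigma$ coincides with $\Sigma_0$ and $\rho$ agrees with $\rho_0$. Let $\chi(r)$ be a smooth function which vanishes for $r\le R_1$ and equals one for $r\ge R_2$.

Multiplying the Cauchy data of $\eta\in\mathcal L_\tau$ by $1-\chi$ and by $\chi$ splits it into a near part $\eta^{\rm n}$ and a far part $\eta^{\rm f}$. Then

$$\delta(\eta)=2\delta(\eta^{\rm n},\eta)-\delta(\eta^{\rm n})-\nu(\eta^{\rm f})+(\mu_0-\mu_B)(\eta^{\rm f}). \tag{17}$$

We estimate the trace norms of these four terms in turn.

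### F. Contribution of the near region

The data of $\eta^{\rm n}$ lie in the compact part $r_s\le r\le R_2$ of $\Sigma$. Cut off any smooth data $Z$ to a neighbourhood of this part, multiply by $1-\chi$, and expand in spherical harmonics and a Fourier series in $r$. This gives

$$\sigma(Z,\eta^{\rm n})=\sum_jc_j(Z)\,\sigma(e_j,\eta). \tag{18}$$

The $e_j$ are smooth data with a common compact support, and $|e_j|_\sharp$ grows polynomially in $j$. The coefficients decrease rapidly, so that $\sum_j|c_j(Z)|\,|e_j|_\sharp\le C\|Z\|_{C^m}$. Here $m$ is fixed and the norm is taken over a fixed compact subset of $\mathcal O$.

Both states are Hadamard on $\mathcal O$, so $\delta$ has a smooth kernel. Using (18) in both arguments, together with (15), we see that $\delta(\eta^{\rm n})$ has trace norm $O(\tau^{-4})$.

For the first term of (17), write $\delta(\eta',\eta)=\sigma(Z_\eta,\eta')$, where $Z_\eta$ is a smooth solution on $\mathcal O$. We need to control all derivatives of $Z_\eta$ by $\bar\mu(\eta)$ alone. Let $K$ and $K_U$ be the one-particle maps of the two states. Let $\mathcal G$ be the closure of the real space of pairs $(K\eta,K_U\eta)$, where $\eta=Eh$ with $h$ supported in $\mathcal O$. For $(\Psi,\Psi_U)\in\mathcal G$ consider the distribution

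$$h\mapsto\langle\Psi,KEh\rangle-\langle\Psi_U,K_UEh\rangle . \tag{19}$$

It reduces to $Z_\eta$ for the pair $(K\eta,K_U\eta)$. It is real, because the two states have the same commutator. Its wave front set is therefore symmetric under reversal of the covector. But this set also lies in one half of the light cone, so it is empty.

Thus (19) maps $\mathcal G$ into $C^\infty(\mathcal O)$. The map is continuous into distributions, so the closed graph theorem makes it continuous into $C^\infty(\mathcal O)$. By the Arzelà–Ascoli theorem it is compact as a map into $C^m$ of a compact set. In particular,

$$\epsilon_\tau=\sup\{\|Z_\eta\|_{C^m}:\ \eta\in\mathcal L_\tau,\ \bar\mu(\eta)\le1\}$$

is bounded uniformly in $\tau$. Equations (18) and (15) now show that $\delta(\eta^{\rm n},\eta)$ has trace norm at most $C\epsilon_\tau\tau^{-2}$.

### G. Outgoing modes in the far region

Let $\mathrm{Re}\,z\ge0$ and $z\ne0$. Let $w$ be a solution of $(A_B+z^2)w=0$ for $r>R$ which behaves at infinity as a multiple of $r^{-1}e^{-zx}Y_L$. With the inner product extended bilinearly, define

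$$a_w(\eta)=\sigma(e^{zt}w,\eta^{\rm f})=\langle\chi w,\eta_1-z\eta_0\rangle .$$

The function $J=[A_B,\chi]w$ is supported in $R_1\le r\le R_2$. Let $\xi_J^t$ be the Schwarzschild solution with Cauchy data $(0,J)$ at time $t$. The field equation gives

$$\frac{d}{dt}\Big[e^{zt}\langle\chi w,\partial_t\eta-z\eta\rangle\Big]=-e^{zt}\langle J,\eta(t)\rangle=e^{zt}\sigma(\xi_J^t,\eta).$$

For $\mathrm{Re}\,z>0$ the bracket vanishes as $t\to-\infty$, because $\chi w$ is square integrable and $\|\eta(t)\|$ grows at most linearly. Hence

$$a_w(\eta)=\int_{-\infty}^0e^{zt}\,\sigma(\xi_J^t,\eta)\,dt . \tag{20}$$

By (15) and time translation invariance, $\sigma(\xi_J^t,\cdot)$ and its $t$-derivative have norms at most $C|J|_\sharp(\tau-t)^{-2}$ and $C|J|_\sharp(\tau-t)^{-3}$. The integral thus converges absolutely. Since the Jost solution is continuous in $z$, Eq. (20) remains valid for $\mathrm{Re}\,z=0$.

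Estimating (20) directly gives the bound $C|J|_\sharp/\tau$. Integrating by parts first gives $C|J|_\sharp/(|z|\tau^2)$. Together,

$$\|a_w\|_\tau\le\frac{C\,|J|_\sharp}{\tau\,(1+|z|\tau)} . \tag{21}$$

### H. Contribution of the thermal modes

The modes $\zeta_{\omega L}$ are of the above type, with $z=-i\omega$. By (8) and (21), the trace norm of $\nu(\eta^{\rm f})$ is at most

$$\frac C{\tau^2}\sum_L\int_0^\infty d\omega\,\frac{n(\omega)}{\omega}\,\frac{|J_{\omega L}|_\sharp^2}{(1+\omega\tau)^2}. \tag{22}$$

The kernel of $\nu=\mu_U-\mu_B$ is smooth in the exterior, since both states are Hadamard there. Insert derivatives of an approximate delta function into (8) and use Fatou's lemma. This shows that $\sum_L\int d\omega\,(n/\omega)\,|\partial^\beta\zeta_{\omega L}|^2$ is locally bounded for every derivative $\partial^\beta$.

The integral in (22) is therefore finite even without the factor $(1+\omega\tau)^{-2}$. By dominated convergence, (22) is $o(\tau^{-2})$.

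### I. Relation between the two ground states

We use the representations

$$A^{-1/2}=\frac2\pi\int_0^\infty\frac{dk}{A+k^2},\qquad A^{1/2}=\frac2\pi\int_0^\infty\Big(1-\frac{k^2}{A+k^2}\Big)dk .$$

Let $D_k=(A_*+k^2)^{-1}-(A_B+k^2)^{-1}$, restricted to $r>R$. Since $D_k$ is symmetric,

$$(\mu_0-\mu_B)(\eta^{\rm f})=\frac1\pi\int_0^\infty dk\,\big\langle\chi(\eta_1-k\eta_0),\,D_k\,\chi(\eta_1+k\eta_0)\big\rangle . \tag{23}$$

**The resolvent difference.** We derive a formula of Krein's type for $D_k$. Let $w_{kL}$ be the decaying solution of $(A_B+k^2)w=0$ which equals $Y_L$ at $r=R$. For a function $b$ on this sphere, let $\Lambda(b)$ be the least value of the energy form of $A_B+k^2$ over $r>R$ among extensions of $b$. Define $\Lambda_*(b)$ and $\Lambda_B(b)$ in the same way over the interior of the star and over $r_s<r<R$.

These three forms are non-negative, and $\Lambda$ is diagonal in $L$. Moreover $\Lambda\ge(\int_{x(R)}^\infty r^{-2}dx)^{-1}>0$ by the Cauchy–Schwarz inequality.

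For $i=*,B$, the quantity $\langle g,(A_i+k^2)^{-1}g\rangle$ is the maximum of $2\langle g,\phi\rangle-\langle\phi,(A_i+k^2)\phi\rangle$. Let $g$ be supported in $r>R$, and maximize first at a fixed boundary value of $\phi$. One obtains a Dirichlet term, which does not depend on $i$, plus the form $G_i=(\Lambda+\Lambda_i)^{-1}$ evaluated on $\sum_L\langle w_{kL},g\rangle Y_L$. Hence

$$D_k=\sum_{L,L'}d_{LL'}(k)\,|w_{kL}\rangle\langle w_{kL'}|,\qquad d_{LL'}=\langle Y_L,(G_*-G_B)Y_{L'}\rangle,\qquad|d_{LL'}|\le C. \tag{24}$$

The monopole column is small at low $k$. The trial extensions $Y_0$ and $e^{k(x-x(R))}Y_0$ give $\Lambda_*(Y_0)\le Ck^2$ and $\Lambda_B(Y_0)\le Ck$. For $b=G_iY_L$ we have

$$\Lambda(Y_0)\,\langle b,Y_0\rangle+\Lambda_i(b,Y_0)=\delta_{L0},\qquad\Lambda_i(b)\le\langle Y_L,G_iY_L\rangle\le C.$$

Apply the Cauchy–Schwarz inequality to $\Lambda_i(b,Y_0)$ and subtract the two cases $i=*,B$. This gives

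$$|d_{L0}(k)|\le C\min(1,k^{1/2}). \tag{25}$$

**The radial functions.** Write $w_{kL}=r^{-1}\psi\,Y_L$. Then

$$\partial_x^2\psi=(k^2+V_\ell)\psi,\qquad V_\ell=\Omega\Big[\frac{\ell(\ell+1)}{r^2}+\frac{r_s}{r^3}\Big],$$

so $\psi$ is positive, decreasing and convex. On $R\le r\le R_1$ one has $k^2+V_\ell\ge c(k+\ell)^2$. Comparison with a hyperbolic cosine shows that $\psi\le Ce^{-c(k+\ell)}$ for $r\ge(R+R_1)/2$. Convexity and the radial equation then bound the derivatives, so that $|J_{kL}|_\sharp\le Ce^{-c(k+\ell)}$.

For $r\ge R_1$ we compare $\psi$ with $e^{-kx}$ and with the decaying static dipole solution. This gives

$$\psi\le Ce^{-c(k+\ell)}e^{-k(x-x(R_1))},\qquad\text{and}\qquad\psi\le Ce^{-c(k+\ell)}/r\quad\text{if }\ell\ge1. \tag{26}$$

**The trace norm.** Define $a_{kL}(\eta)=\langle\chi w_{kL},\eta_1-k\eta_0\rangle$ and $b_{kL}(\eta)=k\langle\chi w_{kL},\eta_0\rangle$. The first functional obeys (21) with $z=k$. By (7) and (6), the norm of the second with respect to $\mu_B$ is at most

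$$\sqrt2\,k\,\|A_B^{-1/4}\chi w_{kL}\|\le Ck\,\|\chi w_{kL}\|^{1/2}\,\|r\chi w_{kL}\|^{1/2}.$$

By (26), this is at most $Ce^{-ck}$ for $\ell=0$ and $Ck^{1/4}e^{-c(k+\ell)}$ for $\ell\ge1$. Together with (24) and (25), we find in all cases that

$$|d_{LL'}|\,\|b_{kL'}\|_\tau\le Ck^{1/4}e^{-c(k+\ell')} . \tag{27}$$

The integrand of (23) is $\sum_{LL'}d_{LL'}\,a_{kL}\,(a_{kL'}+2b_{kL'})$. Its trace norm, integrated over $k$, is at most

$$C\int_0^\infty\frac{dk}{\tau^2(1+k\tau)^2}+\frac C{\tau^2}\sum_{L,L'}\int_0^\infty\frac{dk}k\,e^{-c(k+\ell)}\,|d_{LL'}|\,\|b_{kL'}\|_\tau .$$

The first term is $O(\tau^{-3})$. In the second, the integrand is dominated by $Ck^{-3/4}e^{-c(k+\ell+\ell')}$ because of (27), and it tends to zero pointwise because of (16). The last term of (17) therefore has trace norm $o(\tau^{-2})$.

### J. Convergence of the covariance

Collecting the four terms, we have $[\delta]_\tau\le C\epsilon_\tau\tau^{-2}+o(\tau^{-2})$. Since $\epsilon_\tau$ is bounded, (12) holds for large $\tau$. The norms defined by $\bar\mu$ and $\mu_U$ are then equivalent on $\mathcal L_\tau$.

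By Section III D, every $\bar\mu$-bounded sequence $\eta_j\in\mathcal L_{\tau_j}$ with $\tau_j\to\infty$ consequently tends weakly to zero in $\mathcal G$. The map $\eta\mapsto Z_\eta$ is compact, so $\epsilon_\tau\to0$. Let $\rho_U^\xi$ be the Unruh state displaced by the mean field $\xi$. Using (11), we conclude that

$$[\delta]_\tau=o(\tau^{-2}),\qquad d_\tau(\rho,\rho_U^\xi)=o(\tau^{-2}). \tag{28}$$

### K. Radiation at null infinity and the sharp rate

We first check that the radiation at $\mathscr I^+$ is among the late observables. Let $f=\partial_ug$, where $g$ is smooth, compactly supported in $u>\tau$, and contains finitely many harmonics. Let $\gamma_T$ be the solution whose data at $t=T$ are those of $g(t-x)/r$. For large $T$ we have $\partial_t\gamma_T\in\mathcal L_\tau$.

The free wave $g(t-x)/r$ violates the field equation only through $V_\ell=O(t^{-2})$, which is integrable in time. By Duhamel's formula, $\gamma_T$ and $\partial_t\gamma_T$ converge in energy as $T\to\infty$. These two energies bound $\mu_U(\partial_t\gamma_T)$, because $\omega(1+2n)\le C(1+\omega^2)$.

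The limit $\eta_f$ of $\partial_t\gamma_T$ thus lies in the completion of $\mathcal L_\tau$, and its radiation field is $(f,0)$. By (12), $e^{i\Phi(\eta_f)}$ is a strong limit of elements of $\mathfrak A_\tau$ in the representations of both states. From (7) and (8),

$$\mu_U(\eta_f)=\frac1\pi\sum_L\int_0^\infty d\omega\,\omega\,\big[1+2\Gamma_\ell(\omega)n(\omega)\big]\,|\hat f_L(\omega)|^2 . \tag{29}$$

This is the covariance of Hawking's density matrix [2, 3].

Now let $m_\tau$ be the norm of $\sigma(\xi,\cdot)$ on $\mathcal L_\tau$ with respect to $\mu_U$. The state $\rho_U^\xi$ is represented on $\mathfrak A_\tau$ by a coherent vector of amplitude $m_\tau/2$. On the other hand, a measurement of a single normalized $\Phi(\eta)$ compares two unit Gaussians whose means differ by nearly $m_\tau$. These two observations give

$$2\,\mathrm{erf}\Big(\frac{m_\tau}{2\sqrt2}\Big)\le d_\tau(\rho_U^\xi,\rho_U)\le2\sqrt{1-e^{-m_\tau^2/4}}\le m_\tau . \tag{30}$$

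To compute $m_\tau$, put $s=\tau(1+e^y)$. The vacuum norm on a half-line has the well-known thermal form [4, 17]

$$\|f\|_{1/2}^2=\frac1{2\pi}\int\lambda\coth(\pi\lambda)\,\|\tilde f(\lambda)\|^2d\lambda,$$

where $\tilde f$ is the Fourier transform in $y$. The $y$-derivative of the tail $ps^{-2}$ has the Fourier transform $-p\tau^{-2}\,\Gamma(1+i\lambda)\,\Gamma(2-i\lambda)$. Including the area of the sphere, the tail therefore defines through (5) a functional of squared norm

$$\frac{8p^2}{\tau^4}\int_{-\infty}^\infty\frac{\tanh\pi\lambda}{\lambda}\,(1+\lambda^2)\Big(\frac{\pi\lambda}{\sinh\pi\lambda}\Big)^2d\lambda=\frac{16\pi^2p^2}{\tau^4}\Big(\frac18+\frac1{64}\Big)=\frac{9\pi^2p^2}{4\tau^4}. \tag{31}$$

By (14), the remainder in (4) contributes $O(\tau^{-5/2})$ to the norm. Since $\mu_U\ge\mu_B$, it follows that $\limsup\tau^2m_\tau\le3\pi|p|/2$.

For the reverse inequality, choose a smooth, spherically symmetric $f$ with compact support in $u>1$ which nearly attains (31) at $\tau=1$. We may assume that $\int f\,du=0$. Indeed, the integral can be removed by subtracting a multiple of $f_0(u/\Delta)/\Delta$, where $f_0$ is a fixed bump function, and this has norm $O(1/\Delta)$.

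Now use $f(u/\tau)$ in (29). The function $\Gamma_0n$ is bounded and vanishes at $\omega=0$, so the covariance tends to $\|f\|_{1/2}^2$. Hence $\tau^2m_\tau\to3\pi|p|/2$. Combining this with (28) and (30) gives the main result: *for every admissible state,*

$$\boxed{\;3\sqrt{\frac{\pi}{2}}\,|p|\le\liminf_{\tau\to\infty}\tau^2d_\tau(\rho,\rho_U)\le\limsup_{\tau\to\infty}\tau^2d_\tau(\rho,\rho_U)\le\frac{3\pi}2\,|p|\;} \tag{32}$$

In particular, $d_\tau(\rho_0,\rho_U)=o(\tau^{-2})$. A displacement of $\rho_0$ supported in the far region with $\int\partial_t\xi\,r^2dx\,d^2\vartheta\ne0$ has $p\neq0$. The exponent 2 therefore cannot be improved within the admissible class.

### L. Arbitrary density matrices

We now drop the Gaussian and Hadamard assumptions. Let $\rho$ be any density matrix in the Fock space of $\rho_0$, and let $\mathcal K_\tau$ be the closure of the real space $K_0\mathcal L_\tau$. Section III J, applied to $\rho_0$, shows that bounded late sequences tend weakly to zero. Hence $\bigcap_\tau\mathcal K_\tau=\{0\}$.

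Araki's theorem [28] states that the intersection of the Fock von Neumann algebras of closed real subspaces is the algebra of their intersection. Thus $\bigcap_\tau\mathfrak A_\tau''$ consists of scalars.

The rest is a standard argument [29]. Take any $B_j\in\mathfrak A_{\tau_j}$ with $\|B_j\|\le1$ and $\tau_j\to\infty$. Every weak\* cluster point of this sequence is a scalar, so $\rho(B_j)-\rho_0(B_j)\to0$. Together with (32) this gives

$$\lim_{\tau\to\infty}d_\tau(\rho,\rho_U)=0\qquad\text{for every density matrix }\rho. \tag{33}$$

No common rate is possible here. The real projections $P_\tau$ onto $\mathcal K_\tau$ have norm one. By the uniform boundedness principle, $\|P_\tau\alpha\|$ fails any prescribed rate of decay for a suitable $\alpha$. The lower bound in (30), applied to $\rho_0$ and the coherent state $|\alpha\rangle$, then gives the claim.

### M. Number operator from the Hamiltonian of a mode

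As in [5], the spectrum can be read off from the Hamiltonian of a single oscillator. Two radiation profiles in $u>\tau$ with $\sigma(\eta_{f_1},\eta_{f_2})=1$ define

$$\hat N+\tfrac12=\tfrac12\big[\Phi(\eta_{f_1})^2+\Phi(\eta_{f_2})^2\big].$$

For an admissible state, the expectation value of this operator differs from its Unruh value by a relative error of at most $3[\delta]_\tau+m_\tau^2=o(\tau^{-2})$. This bound holds uniformly over all such oscillators.

Take $f_1$ and $f_2$ to be wave trains proportional to $Y_L\cos\omega u$ and $Y_L\sin\omega u$, with a slowly varying envelope. In the limit of long trains, (29) gives

$$\langle\hat N\rangle=\frac{\Gamma_\ell(\omega)}{e^{2\pi\omega/\kappa}-1}+o(\tau^{-2}). \tag{34}$$

This is blackbody radiation at the temperature $\kappa/2\pi$, filtered by the potential barrier. Setting $\Gamma_\ell=1$ and letting $\tau\to\infty$ reproduces the formula of [5].

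## IV. DISCUSSION

We have shown that Hamiltonian evolution through the collapse produces Hawking's state in norm, on the algebra of all late exterior observables. The derivation uses neither geometric optics nor a reduction to two dimensions, and it needs no regulators. For admissible states, the joint statistics of any collection of late measurements agree with the Hawking prediction up to $O(\tau^{-2})$, however many quanta are counted. The same bound limits the advantage in telling apart two such states, even when they belong to different stars with the same final exterior.

Equation (32) also identifies the slowest signal. At order $\tau^{-2}$, the only memory of the initial state is the single classical number $p$. The quantum correlations relax strictly faster.

We have treated a free field on a fixed background whose exterior is exactly Schwarzschild. A shell which falls in from null infinity, as in [15], is not covered. For the ground state we have shown that the distance is $o(\tau^{-2})$, but we have not determined its exact exponent. The bound (11) and the estimates in the near region do not use spherical symmetry in an essential way, and they may be useful for rotating black holes.

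## References

[1] S. W. Hawking, Commun. Math. Phys. **43**, 199 (1975).

[2] R. M. Wald, Commun. Math. Phys. **45**, 9 (1975).

[3] S. W. Hawking, Phys. Rev. D **14**, 2460 (1976).

[4] W. G. Unruh, Phys. Rev. D **14**, 870 (1976).

[5] S. Barman, G. M. Hossain and C. Singha, arXiv:1707.03614.

[6] K. Melnikov and M. Weinstein, arXiv:hep-th/0109201.

[7] S. Barman and G. M. Hossain, arXiv:1809.09430; G. M. Hossain and C. Singha, arXiv:1902.04781.

[8] K. Fredenhagen and R. Haag, Commun. Math. Phys. **127**, 273 (1990).

[9] A. Bachelot, Ann. Inst. H. Poincaré Phys. Théor. **70**, 41 (1999).

[10] D. Häfner, Mém. Soc. Math. Fr. **117** (2009).

[11] A. Drouot, Ann. Henri Poincaré **18**, 757 (2017), arXiv:1510.02398.

[12] F. Alford, arXiv:2309.03022.

[13] C. Dappiaggi, V. Moretti and N. Pinamonti, Adv. Theor. Math. Phys. **15**, 355 (2011), arXiv:0907.1034.

[14] S. E. Gralla, M. Mizuno and S. Salamat, arXiv:2612.17146.

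[15] S. Gholizadeh Siahmazgi, A. Zenginoğlu, P. R. Anderson and A. Fabbri, arXiv:2611.15746; see also M. Wilson, arXiv:2604.26840.

[16] R. Verch, Commun. Math. Phys. **160**, 507 (1994).

[17] B. S. Kay and R. M. Wald, Phys. Rep. **207**, 49 (1991).

[18] H. Sahlmann and R. Verch, Commun. Math. Phys. **214**, 705 (2000).

[19] S. A. Fulling, M. Sweeny and R. M. Wald, Commun. Math. Phys. **63**, 257 (1978).

[20] M. J. Radzikowski, Commun. Math. Phys. **179**, 529 (1996).

[21] A. Strohmaier, R. Verch and M. Wollenberg, J. Math. Phys. **43**, 5514 (2002).

[22] P. Hintz, Commun. Math. Phys. **389**, 491 (2022), arXiv:2004.01664.

[23] Y. Angelopoulos, S. Aretakis and D. Gajic, Adv. Math. **323**, 529 (2018).

[24] J. Dimock and B. S. Kay, Ann. Phys. (N.Y.) **175**, 366 (1987); M. Dafermos, I. Rodnianski and Y. Shlapentokh-Rothman, Ann. Sci. Éc. Norm. Supér. **51**, 371 (2018).

[25] D. N. Page, Phys. Rev. D **13**, 198 (1976).

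[26] H. Araki and S. Yamagami, Publ. RIMS Kyoto Univ. **18**, 283 (1982).

[27] L. Bittel, F. A. Mele, A. A. Mele, S. Tirone and L. Lami, arXiv:2411.02368; A. S. Holevo, arXiv:2408.11400.

[28] H. Araki, J. Math. Phys. **4**, 1343 (1963).

[29] O. Bratteli and D. W. Robinson, *Operator Algebras and Quantum Statistical Mechanics 1* (Springer, 1987), Sec. 2.6.
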